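\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[Variation along nested invariant subspaces]{The variation of
projections on nested invariant subspaces of Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hardy spaces, invariant subspaces, phase unwinding,
Malmquist-Takenaka basis, variation, iterated logarithm.}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\cnj}[1]{\overline{#1}}
\newcommand{\hardy}[1]{\mathsf{H}^{#1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
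\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\begin{abstract}
Coifman and Peyri\`ere proved that the projections of a function on
nested invariant subspaces converge in $L^p$. We find the optimal
quantitative form of this theorem. The norms of the increments belong
to $\ell^{p'}$ when $1<p\le2$. When $p>2$ they belong to $\ell^r$ for
all $r>p$, but not always to $\ell^p$: the best $\ell^p$ bound for $N$
increments is exponential in the iterated logarithm $\log^*N$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to sharpen the following theorem of
Coifman and Peyri\`ere~\cite[Theorem~1]{CP}. If
$u_0\hardy2\supset u_1\hardy2\supset\cdots$ are invariant subspaces
and $\cP_n$ is the projection on $u_n\hardy2$, then $\cP_nf$ converges
in $L^p$ for all $f\in\hardy p$, $1<p<\infty$. The terms of a phase
unwinding expansion~\cite{CP,CS}, or of a Malmquist-Takenaka series,
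are increments $\cQ_nf=\cP_nf-\cP_{n+1}f$ of such a sequence. We
determine how summable their norms are, with no assumption on the
inner functions~$u_n$.

When the $u_n$ are powers of $z$, these norms belong to
$\ell^{\max(p,p')}$, where $p'=p/(p-1)$. For $p\ge2$ this follows from
Rubio de Francia's inequality~\cite{RdF}. For $p\le2$ a short argument
gives the exponent $p'$ for all inner functions. Our main result is
that for $p>2$ the exponent $p$ fails, by a margin which we identify.
Let $\Lambda_p(N)$ be the least constant such that
\begin{equation}\label{Lambda}
\Bigl(\sum_{0\le n<N}\|\cQ_nf\|_p^p\Bigr)^{1/p}\le\Lambda_p(N)\|f\|_p
\end{equation}
for all nested invariant subspaces and all $f\in L^p$. Let $\log^*N$
be the number of times the logarithm must be applied to $N$ to get a
number at most~1. Then
\[
c_p\bigl(1+c(p-2)\bigr)^{\log^*N}\le\Lambda_p(N)\le
C_p\bigl(1+C(p-2)\bigr)^{\log^*N},
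\]
where $c$ and $C$ are positive absolute constants. We do not determine
their best values. As a consequence, the largest possible number of
jumps of size $\varepsilon\|f\|_p$ of the sequence $\cP_nf$ is
\[
\varepsilon^{-p}\exp\bigl(\Theta_p(\log^*(1/\varepsilon))\bigr).
\]
We also construct a Malmquist-Takenaka basis and a function in the
disk algebra such that $\sum\|\cQ_nf\|_p^p=\infty$ for every $p>2$.
\medskip

Uniform convexity gives summability with some exponent, as
in~\cite{GG}. Interpolation between $L^2$ and $L^{\log N}$ gives
$\Lambda_p(N)\le C_p(\log N)^{1-2/p}$, hence every exponent $r>p$. We
know of no earlier study of the endpoint. The closest work is that of
Mnatsakanyan~\cite{M1,M2} on the maximal partial sums of
Malmquist-Takenaka series. Zeros equally spaced on a circle, and the
logarithmic phase which they accumulate, appear there. Our lower bound
uses that phase to produce a martingale transform, by a lacunary
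substitution like Bourgain's~\cite{B}, and then takes tensor powers.
Each new factor costs one exponential in the number of zeros. The
upper bound goes the opposite way: it reduces a problem on $n$
intervals of indices to one on $O(\log^{15}n)$ intervals, at the price
of a factor $Cp$. One step of this reduction adapts Carleson's
selection of large local Fourier coefficients~\cite{C}.

\section{Preliminaries and notation}

The letters $c,C$ stand for positive absolute constants, and $c_p,C_p$
for positive constants depending only on $p$. Let $H$ be the
orthogonal projection of $L^2(\mathbb T)$ on $\hardy2$. A \emph{chain}
is a sequence $(u_n)_{n\ge0}$ of inner functions, each dividing the
next. For a function $f$ we write
\[
f_n=H(\cnj{u_n}f),\qquad\cP_nf=u_nf_n,\qquad\cQ_n=\cP_n-\cP_{n+1}.
\]
The $\cQ_n$ are mutually orthogonal projections in $L^2$. They are
uniformly of weak type $(1,1)$, by Kolmogorov's theorem.

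For $z\in\mathbb D$, let $\sca{\cdot,\cdot}_z$ and $\|\cdot\|_z$ be
the scalar product and the norm of $L^2$ of the harmonic measure at
$z$. For $F\in\hardy2$ put $\Var_zF=\|F-F(z)\|_z^2$.

Let $Z_s$ be Brownian motion started at~0 and stopped at its exit time
$T$ from $\mathbb D$; see~\cite{D} for background. All stopping times
are at most $T$, and an event which never occurs is given the
time~$T$. A time $s$ used as a subscript stands for the point $Z_s$.
The symbols $\Ex_\sigma$ and $\Pb_\sigma$ denote conditioning on the
past at a stopping time $\sigma$. We use three standard facts, and
their conditional versions.

First, if $F\in\hardy2$, then $F(Z_s)$ and $|F(Z_s)|^2+\Var_sF$ are
continuous martingales. So $\Var_sF$ is a nonnegative supermartingale,
equal to~0 at time~$T$.

Second, if $F\in L^2$, the increment of $HF(Z_s)$ between two stopping
times has conditional variance at most that of the increment of
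$\sca{F,1}_s$. Indeed holomorphic and antiholomorphic martingales are
orthogonal.

Third, let $M$ be a continuous martingale with $M_0=0$ and with
\emph{BMO norm} at most $B$, which means that
$\Ex_\sigma|M_T-M_\sigma|^2\le B^2$ for all $\sigma$. Applying Doob's
inequality $j\ge1$ times, we get the John-Nirenberg estimates
\begin{gather}
\Pb(\sup_s|M_s|\ge2jB)\le4^{-j}B^{-2}\,\Ex|M_T|^2\le4^{-j},\label{JN}\\
\Ex|M_T|^p\le C_pB^{p-2}\,\Ex|M_T|^2\qquad(p>2).\label{JNp}
\end{gather}

\section{Nested invariant subspaces on the torus}

\subsection{The variation of the projections}

\begin{theorem}\label{small}
If $1<p\le2$, then $\sum_n\|\cQ_nf\|_p^{p'}\le C_p\|f\|_p^{p'}$ for
every chain and every $f\in L^p$.
\end{theorem}

\begin{proof}
We follow the proof of Paley's coefficient inequality
\cite[Chapter~XII]{Z}. Take finitely many $t_n>0$ with sum~1, and give
the index $n$ the weight $t_n^2$. The operator
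$f\mapsto(\cQ_nf/t_n)_n$, with values in functions on
$\mathbb T\times\mathbb N$, is a contraction in $L^2$. It is of weak
type $(1,1)$, since
$\sum t_n^2|\{|\cQ_nf|>\lambda t_n\}|\le C\|f\|_1/\lambda$. By
Marcinkiewicz's theorem,
$\sum t_n^{2-p}\|\cQ_nf\|_p^p\le C_p\|f\|_p^p$. Now take $t_n$
proportional to $\|\cQ_nf\|_p^{p'}$.
\end{proof}

\begin{theorem}\label{main}
For $2<p<\infty$ and $N\ge1$, the best constant in~\eqref{Lambda}
satisfies
\[
c_p\bigl(1+c(p-2)\bigr)^{\log^*N}\le\Lambda_p(N)\le
C_p\bigl(1+C(p-2)\bigr)^{\log^*N}.
\]
\end{theorem}

Let $J_p(\varepsilon)$ be the largest $J$ for which there are a chain,
a function with $\|f\|_p\le1$, and indices
$n_1<n_1'\le\dots\le n_J<n_J'$ such that
$\|\cP_{n_j}f-\cP_{n_j'}f\|_p\ge\varepsilon$ for all~$j$.

\begin{corollary}\label{jumps}
For $\varepsilon$ small enough,
\begin{align*}
c_p&\le\varepsilon^{p'}J_p(\varepsilon)\le C_p&&(1<p\le2),\\
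c_p\log^*(1/\varepsilon)&\le\log\bigl(\varepsilon^pJ_p(\varepsilon)\bigr)
\le C_p\log^*(1/\varepsilon)&&(2<p<\infty).
\end{align*}
An inequality $\sum_n\|\cQ_nf\|_p^r\le K\|f\|_p^r$ holds for all
chains and all $f$ if and only if either $p\le2$ and $r\ge p'$, or
$p>2$ and $r>p$.
\end{corollary}

In particular $\cP_nf$ is a Cauchy sequence in $L^p$, as was shown
in~\cite{CP}. The rest of this section proves the upper bound of
Theorem~\ref{main}. The lower bound and the corollary are proved in
Section~\ref{MT}.

\subsection{Mass and energy}

Fix $p>2$, a chain $u_0,\dots,u_N$, and a function $f$ with
\[
|f|\le1,\qquad\alpha=\|f\|_2^2>0.
\]
We may assume that no quotient $u_{n+1}/u_n$ is constant. An
\emph{interval} is a set $I=[a,b]$ with integers $0\le a\le b\le N$,
and a \emph{step} is an interval $[t-1,t]$. For $z\in\mathbb D$ and
$y\in\mathbb C$ put
\begin{gather*}
\beta_I=u_b/u_a,\qquad
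q_I^z=f_a-f_a(z)-\beta_I\,\bigl(f_b-f_b(z)\bigr),\\
d_z(I)=1-|\beta_I(z)|^2,\qquad m_z(I)=\sum_{a<t\le b}d_z([t-1,t]),\\
e_z(I)=\|q_I^z\|_z^2,\qquad
\gamma_z(I,y)=\bigl\|q_I^z-y\,(\beta_I-\beta_I(z))\bigr\|_z^2 .
\end{gather*}
We call $m$ the \emph{mass} and $e$ the \emph{energy}. The four
quantities $d,m,e,\gamma$ are set equal to~0 at time $T$. Since
$d_z(I)=\Var_z\beta_I$, both $d_s(I)$ and $m_s(I)$ are
supermartingales. Since $1-d$ is multiplicative,
\begin{equation}\label{mass}
d\le m,\qquad|\beta_I(z)|^2\le\exp(-m),\qquad
m\le4d\ \text{ if }m\le3 .
\end{equation}

\begin{lemma}\label{algebra}
Let $I=[a,b]$.
\begin{enumerate}
\item[(a)] One has $e_z(I)\le\Var_zf_a\le\|f\|_z^2\le1$, and
$|\sca{f,u_b-\beta_I(z)u_a}_z|^2\le e_z(I)\,d_z(I)$.
\item[(b)] One has $\gamma\le2e+2|y|^2d$ and $|y|^2d\le2e+2\gamma$.
\item[(c)] If $Y-f_b$ is constant, then
$\gamma_z(I,Y(z))=\Var_z(f_a-\beta_IY)$.
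\item[(d)] If $a\le t\le b$, then
$\gamma_z(I,y)=\gamma_z\bigl([a,t],\beta_{[t,b]}(z)y\bigr)
+\gamma_z([t,b],y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hardy2_z$ be the space of functions of $\hardy2$ vanishing at
$z$. For $\sca{\cdot,\cdot}_z$ it is orthogonal to $\cnj{\hardy2}$, so
the orthogonal projection on it is $H_zF=HF-HF(z)$. Hence the
projections of $f$ and of $u_b$ on
$W_I=u_a\hardy2_z\ominus u_b\hardy2_z$ are $u_aq_I^z$ and
$u_b-\beta_I(z)u_a$. This gives (a), and shows that $\gamma_z(I,y)$ is
the squared norm of the projection of $f-yu_b$ on $W_I$. Now
$W_I=W_{[a,t]}\oplus W_{[t,b]}$, and $u_b$ has the same projection on
$W_{[a,t]}$ as $\beta_{[t,b]}(z)u_t$. This gives (d). Assertions (b)
and (c) follow from the definitions.
\end{proof}

\begin{lemma}\label{transport}
Let $\sigma\le\theta$ be stopping times, let $I=[a,b]$ be known at
time $\sigma$, and assume $|f_b(Z_\theta)-f_b(Z_\sigma)|\le\lambda$,
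where $\lambda\ge1$. Then
\[
e_\sigma(I)\le10\lambda^2d_\sigma(I)+2\,\Ex_\sigma e_\theta(I).
\]
\end{lemma}

\begin{proof}
Write $z=Z_\sigma$, $q=q_I^z$, $d=d_z(I)$ and $X=f_b-f_b(z)$. Then
\[
e_z(I)=\Ex_\sigma|q(Z_\theta)|^2+\Ex_\sigma\Var_\theta q .
\]
Choose $|\omega|=1$ with $\beta_I(z)=\omega|\beta_I(z)|$, so that
$\|\beta_I-\omega\|_z^2\le2d$. We have
\[
q=(\omega-\beta_I)X+H_z\bigl((\beta_I-\omega)\cnj{u_b}f\bigr),
\]
whence $\Ex_\sigma|q(Z_\theta)|^2\le4\lambda^2d+4d$. By
Lemma~\ref{algebra}(b,c),
$\Var_\theta q\le2e_\theta(I)+2\lambda^2d_\theta(I)$, and
$\Ex_\sigma d_\theta(I)\le d$.
\end{proof}

Start the motion at any point $z$ and stop it when $|X|=\lambda$. By
Doob's inequality and~\eqref{JN}, this happens with probability at
most $\min(\lambda^{-2},C\exp(-c\lambda))$. As $e\le1$, we obtain
\begin{equation}\label{crude}
e_z(I)\le10\lambda^2d_z(I)+C\exp(-c\lambda),\qquad
e_z(I)\le12\,d_z(I)^{1/2},
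\end{equation}
the second inequality by taking $\lambda=d_z(I)^{-1/4}$.

\subsection{Packings}

A \emph{packing} $\sA$ is a finite family of pairs $(\sigma,I)$, where
$\sigma$ is a stopping time and $I$ is a nondegenerate interval known
at time $\sigma$. A pair is present only when $\sigma<T$, and we
require that no two intervals which are present have a common step.
We say that $I$, and each of its steps, \emph{enters} $\sA$ at
time~$\sigma$. The \emph{size} of $\sA$ is the expected number of its
members divided by $\alpha$. We put
\[
e(\sA)=\Ex\sum_{(\sigma,I)\in\sA}e_\sigma(I),
\]
and define $d(\sA)$ and $m(\sA)$ in the same way.

Let $R(n)$ be the least $R\ge1$ such that every packing of size at
most $n$ satisfies
\begin{equation}\label{R}
e(\sA)\le R^2A^2d(\sA)+A^{-p}\alpha\qquad\text{for all }A\ge1 .
\end{equation}
By~\eqref{crude}, $R(n)\le C_p\log(n+2)$. The heart of the proof is
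the following recursion.

\begin{proposition}\label{recursion}
There is an absolute constant $C_0$ such that, for $n\ge2$ and
$\ell=\lceil C_0\log n\rceil$, one has $R(n)\le Cp\,R(\ell^{15})$.
\end{proposition}

To prove it we construct packings of size at most $\ell^{15}$ and of
small mass. They have the property that $f_t$ is very unlikely to move
much before the step $[t-1,t]$ has entered one of them.

\subsection{Cells}\label{cells}

Given $R\ge1$, put $A_k=4^{k/p}$ and $\lambda_k=6pRA_k$ for $k\ge0$.
Note that $\lambda_k\ge12$, that $\lambda_k\le2\lambda_{k-1}$, and
that $\lambda_k-\lambda_{k-1}\ge\lambda_k/p=6RA_k$.

Suppose we are given a stopping time $s_1$ and some integers of
$[0,N]$, called \emph{cut points}, which appear at stopping times
$\ge s_1$ and are known when they appear. From time $s_1$ on they
divide $[0,N]$ into intervals, called \emph{cells}. Each cell
$I=[a,b]$ carries a \emph{rank} and a function $Y_I$ which differs
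from $f_b$ by a constant. The \emph{value} of the cell at time $s$ is
$Y_I(Z_s)$. The rules are as follows.
\begin{itemize}
\item[--] At time $s_1$, before any cut, $[0,N]$ has value~0 and
rank~0.
\item[--] When a cell $[a,b]$ of value $y$ is cut at $t$ at time $s$,
the cell $[t,b]$ gets the value $y$ and the cell $[a,t]$ gets the
value $\beta_{[t,b]}(Z_s)y$. Both inherit the rank.
\item[--] When the value of a cell of rank $k$ reaches the modulus
$\lambda_k$, we look at its mass. If the mass is at most~3, the cell
enters a packing $\sB_k$ and gets the rank $k+1$. Otherwise we make an
\emph{extra cut}, such that the right part has mass in $(2,3]$, and
only this part enters $\sB_k$ and gets the rank $k+1$. This rule is
applied before any other cut occurring at the same time.
\end{itemize}
Cuts do not increase the moduli of the values. So, as long as a step
has not entered $\sB_k$, the value of its cell has modulus at most
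$\lambda_k$.

To \emph{restart} a cell at some time is to give it and its
descendants second functions $Y'_I$, which begin with the value~0 and
obey the second rule. On each descendant $Y_I-Y_I'$ is a constant,
whose modulus is at most that of the value at the restart.

\begin{lemma}\label{passage}
The expected number of extra cuts is at most $\alpha$. If every
$\sB_k$ satisfies~\eqref{R}, then
\[
e(\sB_k)\le2\cdot4^{-k}\alpha,\qquad
\lambda_k^2\,m(\sB_k)\le80p^24^{-k}\alpha .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{algebra}(c,d), $\gamma_s(I,Y_I(Z_s))$ is a
supermartingale during the life of $I$, and it is additive at cuts.
Freeze this quantity when the cell enters $\sB_k$. The sum over all
cells is then a supermartingale, so
\begin{equation}\label{conservation}
\Ex\sum_{(\sigma,I)\in\sB_k}\gamma_\sigma(I,Y_I(Z_\sigma))
\le\Ex\,e_{s_1}([0,N])\le\Ex\|f\|_{s_1}^2=\alpha .
\end{equation}
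A member of $\sB_k$ produced by an extra cut has $d\ge3/4$, hence
$\gamma\ge\frac38\lambda_k^2-1\ge\lambda_k^2/4$. As
$\sum_k4\lambda_k^{-2}\le1$, the first assertion follows.

Put $E_k=e(\sB_k)$ and $E_{-1}=\alpha$. For $k\ge1$, restart each cell
which enters $\sB_{k-1}$. Then~\eqref{conservation} holds for $Y'$
with $E_{k-1}$ on the right, and the members of $\sB_k$ have
$|Y_I'(Z_\sigma)|\ge\lambda_k-\lambda_{k-1}$. By
Lemma~\ref{algebra}(b),
\begin{equation}\label{absorb}
36R^2A_k^2\,d(\sB_k)\le2E_{k-1}+2E_k .
\end{equation}
For $k=0$ this follows from~\eqref{conservation} itself.
Now~\eqref{R} gives $E_k\le(E_{k-1}+E_k)/18+4^{-k}\alpha$. As $E_k$ is
finite, we get $E_k\le2\cdot4^{-k}\alpha$ by induction. The bound on
the mass follows from~\eqref{absorb} and~\eqref{mass}.
\end{proof}

\subsection{The choice of the cut points}

Let $\ell$ be an integer larger than a suitable absolute constant, and
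let $R=R(\ell^{15})$.

We define \emph{update} times $s_i$, lists of indices $L_i$, and
functions $h^i$. Put $s_0=0$, $L_0=\emptyset$ and $h^0=0$. Let
$s_{i+1}$ be the first time $s\ge s_i$ at which
\begin{enumerate}
\item[(A)] $|\sca{f-h^i,u_t}_s|\ge1/\ell$ for some
$t\in\{0,\dots,N\}$, or
\item[(B)] $|h^i_l(Z_s)-h^i_l(Z_{s_i})|\ge1$ for some $l\in L_i$.
\end{enumerate}
Here $h^i_l=H(\cnj{u_l}h^i)$, as usual. If $s_{i+1}=T$ we stop. In
case (A) put $L_{i+1}=L_i\cup\{0,t,N\}$, with the least such $t$;
otherwise put $L_{i+1}=L_i$. Let $h^{i+1}$ be the orthogonal
projection of $f$, for $\sca{\cdot,\cdot}_{s_{i+1}}$, on the span of
$\{u_l:l\in L_{i+1}\}$. Several updates may occur at the same time.

The points of the lists are cut points. We add others as follows. Say
that $t$ is \emph{near} $l\in L_i$ at the $i$th update if the interval
between $t$ and $l$ has mass at most $i\ell$ at time $s_i$. The steps
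$[t-1,t]$ with $t$ near $l$ form an interval of mass at most
$2i\ell+1$. Put $m'([a,b])=m([a+1,b])$. Proceeding greedily from the
right, we divide this interval at time $s_i$ into at most $Ci\ell^5$
\emph{pieces} with $m'\le\ell^{-4}/2$. They are of generation~0.

When $m'_s$ reaches $\ell^{-4}$ on a piece $[a,b]$ of generation less
than $\ell$, we divide it at the least $t\ge a$ with
$m_s([t+1,b])\le\ell^{-4}/2$. This gives two pieces of the next
generation, both with $m'_s\le\ell^{-4}/2$. Since $m'_s$ is a
supermartingale, a piece is divided with conditional probability at
most $1/2$. This is done separately for each $i$ and each $l\in L_i$,
and the endpoints of all the pieces are cut points. We apply the
construction of Section~\ref{cells} to these cut points and to the
first update time $s_1$.

\begin{lemma}\label{count}
The expected number of cut points, extra cuts included, is at most
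$\ell^{15}\alpha$.
\end{lemma}

\begin{proof}
Write $r^i=f-h^i$. The process equal to $\|r^i\|_s^2$ on
$[s_i,s_{i+1})$ is a martingale between updates. It starts at $\alpha$
and is at most~1 just after each update. At the update $s_{i+1}$ it
drops by at least
$\max_{l\in L_{i+1}}|\sca{r^i,u_l}_{s_{i+1}}|^2$. Therefore
$\Pb(s_1<T)\le\ell^2\alpha$. Moreover, after any update the
conditional expectation of the sum of the later drops is at most~1,
and that of the number of later updates of type (A) is at
most~$\ell^2$.

Fix $l\in L_i$, and let $\Delta_j$ denote the increment between $s_j$
and $s_{j+1}$. The number of later updates of type (B) caused by $l$
is at most
\[
\sum_{j\ge i}|\Delta_jh_l^j|^2\le
2\sum_{j\ge i}|\Delta_jf_l|^2+2\sum_{j\ge i}|\Delta_jr_l^j|^2 .
\]
The first sum on the right has conditional expectation at most~1. As
$\sca{r^j,u_l}_{s_j}=0$, we have
$\Ex_{s_j}|\Delta_jr_l^j|^2\le\Ex_{s_j}|\sca{r^j,u_l}_{s_{j+1}}|^2$.
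The last square is at most the drop if $s_{j+1}<T$, and at most
$\ell^{-2}$ if $s_{j+1}=T$. So the conditional expectation of the
number of later updates caused by $l$ is at most~6.

By repeated use of Markov's inequality, these counts have geometric
tails. Thus, conditionally on $s_1<T$, the number of updates of type
(A) has $L^3$ norm at most $C\ell^2$. The $j$th point of the list
exists with probability at most $C2^{-j/(2\ell^2)}$, so the number of
updates of type (B) which it causes has $L^3$ norm at most
$C2^{-j/(6\ell^2)}$. Summing over $j$, we see that the total number
$\nu$ of updates satisfies
$\Ex\nu^3\le C\ell^6\Pb(s_1<T)\le C\ell^8\alpha$.

The $i$th update creates at most $Ci^2\ell^5$ pieces of generation~0,
and the expected number of their descendants does not increase from
one generation to the next. With Lemma~\ref{passage}, the expected
number of cut points is at most
$C\ell^6\Ex\nu^3+\alpha\le C\ell^{14}\alpha$.
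\end{proof}

So each $\sB_k$ has size at most $\ell^{15}$, and the estimates of
Lemma~\ref{passage} hold.

We need one more packing $\sC_k$. At each update $s_i$, an interval
$I$ between consecutive points of $L_i$ enters $\sC_k$ if
$e_{s_i}(I)>\lambda_k^2d_{s_i}(I)$ and $I$ is not contained in an
earlier member. The size of $\sC_k$ is at most $\ell^{15}$, so
\[
\lambda_k^2d(\sC_k)\le e(\sC_k)\le R^2A_k^2d(\sC_k)+4^{-k}\alpha .
\]
Its members have $d\le\lambda_k^{-2}$, hence $m\le4d$. Altogether,
\begin{equation}\label{covered}
\lambda_k^2\bigl(m(\sB_k)+m(\sC_k)\bigr)\le Cp^24^{-k}\alpha .
\end{equation}

\begin{lemma}\label{tracking}
Let $\sigma$ be a stopping time and let $t\in\{1,\dots,N\}$ be known
at time $\sigma$. Let $\rho$ be the first time at which $[t-1,t]$
enters $\sB_k$ or $\sC_k$. Then, on $\{\sigma<\rho\}$,
\[
\Pb_\sigma\Bigl(\sup_{\sigma\le s<\rho}|f_t(Z_s)-f_t(Z_\sigma)|
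\ge6\lambda_k\Bigr)\le C\exp\bigl(-c(\ell+\lambda_k)\bigr).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_k$. If $\lambda>\ell$, the result follows
from~\eqref{JN}, because $\Var_zf_t\le1$. So assume $\lambda\le\ell$.
Let $\sigma'$ be the first update time $s_i>\sigma$ at which $t$ is
near a point of $L_i$.
\smallskip

\emph{Before $\sigma'$.} Consider an $i\ge1$ with $s_i<\rho$. Let
$I=[l,l']$ be the interval between consecutive points of $L_i$ which
contains $[t-1,t]$. Write $h^i=\sum_{j\in L_i}c_ju_j$ and
\[
g^+=\sum_{j\ge l'}c_j\beta_{[l',j]},\qquad
g^-=\sum_{j\le l}c_j\cnj{\beta_{[j,l]}} .
\]
For $l\le n\le l'$ we have
\begin{equation}\label{structure}
\begin{split}
\sca{h^i,u_n}_z&=\beta_{[n,l']}(z)g^+(z)+\cnj{\beta_{[l,n]}(z)}\,g^-(z),\\
h^i_n&=\beta_{[n,l']}\,g^++\text{constant}.
\end{split}
\end{equation}
Let $z=Z_{s_i}$ and $v=u_{l'}-\beta_I(z)u_l$. By~\eqref{structure} and
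the definition of $h^i$,
\[
d_z(I)g^+(z)=\sca{h^i,v}_z=\sca{f,v}_z .
\]
Since $s_i<\rho$, we have $e_z(I)\le\lambda^2d_z(I)$, and
Lemma~\ref{algebra}(a) gives $|g^+(z)|\le\lambda$. By (B),
$|g^+(Z_s)|\le\lambda+1$ on $[s_i,s_{i+1}]$. By (A),
$|\sca{h^i,u_l}_s|\le2$ there, so~\eqref{structure} with $n=l$ gives
$|g^-(Z_s)|\le\lambda+3$.

On $[s_i,s_{i+1})$ put $U_s=(\beta_{[t,l']}g^+)(Z_s)$ and
$V_s=\sca{h^i,u_t}_s$; both are~0 for $i=0$. At an update $s_i$ in
$(\sigma,\sigma'\wedge\rho)$, the index $t$ is near no point of
$L_i\supset L_{i-1}$. By~\eqref{mass} and~\eqref{structure}, $|U|$ and
$|V|$ are at most $(2\lambda+4)\exp(-i\ell/2)$ both just before and
just after this update. Hence the moduli of the jumps of $U$ in
$(\sigma,\sigma'\wedge\rho)$ add up to at most $1/\ell$, and so do
those of $V$.

Let $M$ and $M'$ be the continuous martingales which start from~0 at
time $\sigma$, are stopped at $\sigma'\wedge\rho$, and on each
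$[s_i,s_{i+1}]$ have the increments of $(f-h^i)_t(Z_s)$ and of
$\sca{f-h^i,u_t}_s$ respectively. By (A) and the bound on the jumps of
$V$, we have $|M'|\le3/\ell$. So $M'$ has BMO norm at most $6/\ell$.
By the second fact of Section~2, so has $M$. For
$\sigma\le s\le\sigma'\wedge\rho$, the bounds on $U$ and on its jumps
give
\begin{equation}\label{first}
|f_t(Z_s)-f_t(Z_\sigma)|\le|M_s|+2(\lambda+1)+1 .
\end{equation}

\emph{After $\sigma'$.} Assume $\sigma'<\rho$. The step $[t-1,t]$ lies
in a piece of generation~0 created at time $\sigma'$. Let $\sigma''$
be the time at which its descendant of generation $\ell$ containing
this step is created. Then $\Pb_{\sigma'}(\sigma''<T)\le2^{-\ell}$.

Restart the cell containing $[t-1,t]$ at time $\sigma'$. For
$\sigma'\le s<\sigma''\wedge\rho$, let $I=[a,b]$ be the cell which
contains this step at time $s$. It lies in the current piece, and the
step has not entered $\sB_k$. Therefore
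\[
m_s([t,b])\le\ell^{-4},\qquad|Y_I'(Z_s)|\le2\lambda .
\]
Consider the process
\[
D_s=f_t(Z_s)-f_t(Z_{\sigma'})-\beta_{[t,b]}(Z_s)\,Y_I'(Z_s),
\]
stopped at $\sigma''\wedge\rho$. It starts from~0, and the second rule
of Section~\ref{cells} makes it continuous at cuts. Put
$\Gamma_s=\gamma_s([t,b],Y_I'(Z_s))$. By Lemma~\ref{algebra}(c), $D$
and $|D|^2+\Gamma$ are martingales between cuts. By
Lemma~\ref{algebra}(d), $\Gamma$ does not increase at cuts. So $D$ is
a martingale, and the conditional variance of its increment after $s$
is at most
\[
\Gamma_s\le2e_s([t,b])+8\lambda^2d_s([t,b])
\le24\ell^{-2}+8\lambda^2\ell^{-4}\le32\ell^{-2},
\]
where we used~\eqref{crude}. Thus $D$ has BMO norm at most $6/\ell$,
and
\begin{equation}\label{second}
|f_t(Z_s)-f_t(Z_{\sigma'})|\le|D_s|+2\lambda .
\end{equation}

By~\eqref{JN}, outside an event of conditional probability
$C\exp(-c\ell)$ we have $\sup|M|\le1$ and, if $\sigma'<\rho$, also
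$\sup|D|\le1$ and $\sigma''=T$. Then \eqref{first} and~\eqref{second}
bound the supremum in the statement by $4\lambda+5<6\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{recursion}}

Let $\sA$ be a packing of size at most $n$. For a member
$(\sigma,[a,t])$, let $\theta_k$ be the first time $s\ge\sigma$ at
which $|f_t(Z_s)-f_t(Z_\sigma)|=6\lambda_k$. Let $\tau$ be the first
time $s\ge\sigma$ at which the interior of $[a,t]$ contains a cut
point.

Fix $j\ge0$ and put $\sA_{j-1}=\sA$. For $k\ge j$, let $\sA_k$ consist
of the intervals with $\theta_k<\tau$, taken at time $\theta_k$. Let
$\sD_k$ consist of the intervals of $\sA_{k-1}$ with
$\tau\le\theta_k$, taken at time $\tau$. We claim that
\begin{equation}\label{claim}
\lambda_k^2\,d(\sA_k)\le C^p4^{-k}\alpha\qquad(k\ge j).
\end{equation}

Consider first the members $[a,t]$ of $\sA_k$ whose last step has
entered neither $\sB_k$ nor $\sC_k$ by time $\theta_k$. By
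Lemma~\ref{tracking}, their expected number is at most
\[
Cn\alpha\exp\bigl(-c(\ell+\lambda_k)\bigr)\le C\alpha\exp(-c\lambda_k),
\]
if $C_0$ is large enough. Their contribution to~\eqref{claim} is
acceptable, because $d\le1$, $4^k\le(\lambda_k/p)^p$, and
$x^2(x/p)^p\exp(-cx)\le C^p$ for $x>0$.

For any other member, the last step lies in an interval which has
entered $\sB_k$ or $\sC_k$ by time $\theta_k$. The endpoints of that
interval are cut points and $\theta_k<\tau$, so it contains the whole
of $[a,t]$. Now use $d\le m$, and apply optional stopping to the mass
of each step separately. These members contribute at most
$m(\sB_k)+m(\sC_k)$ to $d(\sA_k)$. With~\eqref{covered}, this
proves~\eqref{claim}.

Distinct members of $\sD_k$ contain distinct cut points in their
interiors, so $\sD_k$ has size at most $\ell^{15}$. Also
$d(\sD_k)\le d(\sA_{k-1})$ by optional stopping. By~\eqref{R},
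\[
e(\sD_k)\le\lambda_k^2d(\sA_{k-1})+4^{-k}\alpha .
\]
Apply Lemma~\ref{transport} to each member of $\sA_{k-1}$, with
$\theta=\theta_k\wedge\tau$ and $\lambda=12\lambda_k$. We get
\begin{align*}
e(\sA_{k-1})&\le C\lambda_k^2d(\sA_{k-1})+2e(\sD_k)+2e(\sA_k)\\
&\le C\lambda_k^2d(\sA_{k-1})+2\cdot4^{-k}\alpha+2e(\sA_k).
\end{align*}
By~\eqref{JN}, $2^ke(\sA_k)\to0$. Multiplying by $2^{k-j}$, summing
over $k\ge j$ and using~\eqref{claim}, we obtain
\[
e(\sA)\le C\lambda_j^2d(\sA)+C_1^p4^{-j}\alpha
=C(6pRA_j)^2d(\sA)+(C_1/A_j)^p\alpha ,
\]
with an absolute constant $C_1\ge1$. Given $A\ge1$, choose $j$ with
$C_1A\le A_j\le2C_1A$. This shows that $R(n)\le CpR$.\qed

\subsection{Proof of the upper bound in Theorem~\ref{main}}

The function $R$ is nondecreasing. So Proposition~\ref{recursion}
gives $R(x^{17})\le Cp\,R((\log x)^{17})$ for $x$ larger than an
absolute constant. Iterating, we obtain
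\[
R(N)\le C_p(Cp)^{\log^*N}.
\]

Now use the construction of Section~\ref{cells} with $R=R(N)$ and
$s_1=0$, all the integers being cut points from the start. The cells
are the steps $I=[t-1,t]$, and $Y_I=f_t-f_t(0)$. By Doob's inequality
a step enters $\sB_k$ with probability at most $\alpha$. So $\sB_k$
has size at most $N$, and Lemma~\ref{passage} applies.

Let $M_{I,k}$ be the increment of $q_I^0(Z_s)$ between the times at
which $I$ enters $\sB_{k-1}$ and $\sB_k$, the former being~0 when
$k=0$. By Lemma~\ref{algebra}(b,c),
\[
\Var_sq_I^0\le2e_s(I)+2|Y_I(Z_s)|^2d_s(I).
\]
So this part of the martingale has BMO norm at most $2\lambda_k$.
Moreover $\sum_I\Ex|M_{I,k}|^2\le C_p4^{-k}\alpha$, by
Lemma~\ref{passage} if $k\ge1$, and because $\sum_Ie_0(I)\le\alpha$ if
$k=0$. By~\eqref{JNp},
\[
\sum_I\Ex|M_{I,k}|^p\le C_pR^{p-2}4^{-2k/p}\alpha .
\]
Minkowski's inequality gives $\sum_I\|q_I^0\|_p^p\le C_pR^{p-2}\alpha$.
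If $f$ is replaced by $zf$, then $u_{t-1}q_I^0$ becomes
$z\cQ_{t-1}f$. Hence
\[
\sum_{n<N}\|\cQ_nf\|_p^p\le C_p(Cp)^{p\log^*N}\|f\|_2^2
\qquad\text{whenever }|f|\le1 .
\]

Apply this with $2p$ in place of $p$, and to indicator functions. The
operator $f\mapsto(\cQ_nf)_{n<N}$, with values in functions on
$\mathbb T\times\{0,\dots,N-1\}$, is thus of restricted type $(2p,2p)$
with constant $K=C_p(Cp)^{\log^*N}$. It is a contraction in $L^2$. By
Marcinkiewicz's theorem for restricted types~\cite[Theorem~1.4.19]{G},
its norm in $L^p$ is at most $C_pK^\vartheta$, where
$\vartheta=(p-2)/(p-1)$. Finally
$(Cp)^\vartheta\le1+Cp\vartheta\le1+2C(p-2)$.\qed

\section{Malmquist-Takenaka bases}\label{MT}

Given points $a_0,a_1,\dots$ of $\mathbb D$, let $u_n$ be the Blaschke
product with zeros $a_0,\dots,a_{n-1}$, and let
$\phi_n=u_n\sqrt{1-|a_n|^2}/(1-\cnj{a_n}z)$. Then
$\cQ_nf=\sca{f,\phi_n}\phi_n$ and
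$\sca{f,\phi_n}=\sqrt{1-|a_n|^2}\,f_n(a_n)$. So
\begin{equation}\label{term}
\|\cQ_nf\|_p^p\ge c_p(1-|a_n|)\,|f_n(a_n)|^p .
\end{equation}

\subsection{Equally spaced zeros and martingale transforms}

\begin{lemma}\label{multiplier}
Let $N\ge100$, $\mu\ge1$ and $M\ge\mu^3$ be integers. Let
$|\zeta_0|=1$, $\zeta_k=\zeta_0\exp(2\mi\pi k/M)$,
$r=\exp(-\pi/(NM))$, and
\[
B_k(z)=\prod_{0\le j<k}\frac{r-\cnj{\zeta_j}z}{1-r\cnj{\zeta_j}z}
\qquad(0\le k<M).
\]
If $|\zeta_k-\zeta_0|\ge1/N$, then
\[
H(\cnj{B_k}z^\mu)(r\zeta_k)=\mu^{\mi/N}\zeta_k^\mu+O(N^{-1}\log N).
\]
\end{lemma}

\begin{proof}
For $|z|\le1-1/(4\mu)$, the logarithmic derivative of the $j$th factor
is
\[
-\frac{(1-r^2)\zeta_j}{(r\zeta_j-z)(\zeta_j-rz)}
=\frac\mi N\Bigl(\frac1{\zeta_j-z}-\frac1{\zeta_{j+1}-z}\Bigr)
+O\Bigl(\frac{\mu^3}{NM^2}\Bigr).
\]
Indeed the left side and the main term on the right both equal
$-\frac{2\pi}{NM}\zeta_j(\zeta_j-z)^{-2}(1+O(\mu/M))$. Summing over
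$j$,
\begin{equation}\label{logder}
\frac{B_k'(z)}{B_k(z)}
=\frac\mi N\Bigl(\frac1{\zeta_0-z}-\frac1{\zeta_k-z}\Bigr)+O(1/N).
\end{equation}
Put $\rho=1-1/(2\mu)$. As $B_k(0)=1+O(1/N)$, integration along a
radius gives $B_k(\rho\zeta_k)=\mu^{-\mi/N}+O(N^{-1}\log N)$.

Write $B_k=\sum b_jz^j$. Since $|B_k|\le1$, Parseval's formula on
$|z|=\sqrt\rho$ and~\eqref{logder} give
$\sum j^2|b_j|^2\rho^j\le C\mu/N^2$. Also
$\sum_{j\ge1}j^{-2}\rho^{-j}(\mathbf 1_{j\le\mu}-\rho^j)^2\le C/\mu$.
By the Cauchy-Schwarz inequality,
\[
\sum_{j\le\mu}b_j\zeta_k^j=B_k(\rho\zeta_k)+O(1/N).
\]
Finally $H(\cnj{B_k}z^\mu)=\sum_{j\le\mu}\cnj{b_j}z^{\mu-j}$, and the
values of this polynomial at $\zeta_k$ and $r\zeta_k$ differ by
$O(\mu^2(1-r))=O(1/N)$.
\end{proof}

\begin{lemma}\label{transform}
For $p>2$ there is a trigonometric polynomial
$\Phi=\sum_{j=0}^\nu\Delta_j$ on some torus $\mathbb T^\nu$ with the
following properties. The term $\Delta_0$ is constant. For $j\ge1$,
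$\Delta_j$ depends only on $w_1,\dots,w_j$ and contains only positive
powers of $w_j$. Moreover $\|\Phi\|_\infty\le1$, and
$\Psi=\sum(-1)^j\Delta_j$ satisfies
\[
\|\Psi\|_p>\kappa:=1+c(p-2).
\]
\end{lemma}

\begin{proof}
For $\Phi(w)=(2w+1)/(w+2)$ we have $\Psi=1-\Phi$. This function has
$L^2$ norm~1 and nonconstant modulus. So the convex function
$p\mapsto\|\Psi\|_p^p$ has a positive derivative at $p=2$. The Fej\'er
means of $\Phi$ therefore settle any bounded range of $p$.

For large $p$, take $\nu=2\lceil p\rceil$, $\Phi_0=0$, and
\[
\Delta_j=\tfrac1{10}(1-|\Phi_{j-1}|^2)w_j,\qquad
\Phi_j=\Phi_{j-1}+\Delta_j .
\]
Then $|\Phi_j|\le1$. Let $j$ be even, and assume that both coordinates
of $\Phi_j$ lie in $[-0.2,0.2]$. Choose signs $\xi,\eta$ with
$\xi\Re\Phi_j\le0$ and $\eta\Im\Phi_j\le0$. Let $k\in\{j+1,j+2\}$
satisfy $(-1)^k=\xi$, and let $k'$ be the other index. With
conditional probability at least $c$, we have $|w_k-\xi|\le0.1$ and
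$|w_{k'}-\mi\eta|\le0.1$. Both increments have modulus in
$[0.08,0.1]$. So $\xi\Re\Phi$ and $\eta\Im\Phi$ increase by amounts in
$[0.06,0.12]$, and both coordinates of $\Phi_{j+2}$ again lie in
$[-0.2,0.2]$. Also $\Re(\Delta_{j+2}-\Delta_{j+1})\ge0.06$. Hence
$\Re\Psi\ge0.06\,p$ with probability at least $c^{\lceil p\rceil}$, so
that $\|\Psi\|_p\ge cp$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{main}}

A \emph{configuration} consists of $N$ points $a_0,\dots,a_{N-1}$ of
modulus $\exp(-\pi/N)$ and a polynomial $f$ with $\|f\|_\infty\le1$.
Its \emph{coefficients} are the numbers $x_n=|f_n(a_n)|$.
By~\eqref{term}, $\|\cQ_nf\|_p^p\ge c_px_n^p/N$.

Let $\varphi$ be a polynomial of degree less than $M$, with
$\|\varphi\|_\infty\le1$. We form a configuration of $NM$ points. Each
$a_n$ is replaced by its $M$th roots $r\zeta_0,\dots,r\zeta_{M-1}$, in
counterclockwise order, and $f$ is replaced by
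$F(z)=\varphi(z)f(z^M)$. Up to a constant of modulus~1, the Blaschke
product preceding $r\zeta_k$ is $u_n(z^M)B_k(z)$. As $\deg\varphi<M$,
\[
H\bigl(\cnj{u_n(z^M)}F\bigr)=\varphi(z)f_n(z^M).
\]
The function $f_n(z^M)-f_n(a_n)$ is divisible by $B_k$, and the
quotient vanishes at $r\zeta_k$. So the new coefficient at $r\zeta_k$
is exactly
\begin{equation}\label{product}
x_n\,\bigl|H(\cnj{B_k}\varphi)(r\zeta_k)\bigr| .
\end{equation}

Take $\Phi$ from Lemma~\ref{transform}, and put
\[
q=\lceil\exp(\pi N)\rceil,\qquad M=q^{4\nu},\qquad
\varphi(z)=\Phi\bigl(z^q,z^{q^2},\dots,z^{q^\nu}\bigr).
\]
For large $N$, $\varphi$ is a polynomial of degree at most $M^{1/3}$.
A frequency $\mu$ coming from $\Delta_j$, $j\ge1$, satisfies
$c_p\le\mu/q^j\le C_p$, so $\mu^{\mi/N}=(-1)^j+O_p(1/N)$. The constant
term is multiplied by $B_k(0)=1+O(1/N)$. By Lemma~\ref{multiplier},
\begin{equation}\label{psi}
H(\cnj{B_k}\varphi)(r\zeta_k)
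=\Psi\bigl(\zeta_k^q,\dots,\zeta_k^{q^\nu}\bigr)+O_p(N^{-1}\log N)
\end{equation}
when $|\zeta_k-\zeta_0|\ge1/N$. This excludes a proportion $O(1/N)$ of
the indices $k$. As $N\to\infty$, the points
$(\zeta_k^q,\dots,\zeta_k^{q^\nu})$, $0\le k<M$, become
equidistributed in $\mathbb T^\nu$, uniformly in $\zeta_0$. Indeed
each nontrivial character eventually sums to zero over them. Hence,
for $N\ge N_0=N_0(p)$,
\begin{equation}\label{gain}
\frac1M\sum_{|\zeta_k-\zeta_0|\ge1/N}
\bigl|H(\cnj{B_k}\varphi)(r\zeta_k)\bigr|^p\ge\kappa^p .
\end{equation}

Start with $f=1$ and $N_0$ points equal to $\exp(-\pi/N_0)$. The
coefficients $|u_n(0)|$ lie in $[\exp(-\pi),1]$. After $j$ repetitions
of the construction we have a configuration of $N_j$ points, and
\eqref{product} and~\eqref{gain} give
\begin{equation}\label{tower}
\frac1{N_j}\sum_nx_n^p\ge c_p\kappa^{pj}.
\end{equation}
So $\Lambda_p(N_j)\ge c_p\kappa^j$. Since $N_{j+1}\le\exp(C_pN_j)$, we
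have $\log^*N_j\le j+C_p$. As $\Lambda_p$ is nondecreasing and at
least~1, it follows that $\Lambda_p(N)\ge c_p\kappa^{\log^*N}$ for
all~$N$.\qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{jumps}]
A subsequence of a chain is a chain. So the upper bound for $p\le2$
follows from Theorem~\ref{small}. The example $u_n=z^n$,
$f=1+z+\dots+z^{N-1}$, for which $\|f\|_p\le C_pN^{1/p'}$, gives the
lower bound and the necessity of $r\ge p'$.

Let $p>2$. If there are $J$ jumps of size $\varepsilon$,
Theorem~\ref{main} gives $J\varepsilon^p\le C_p^{1+\log^*J}$. This
implies first $J\le C_p\varepsilon^{-2p}$, and then the stated upper
bound. The inequality for $r>p$ follows by summing over dyadic values
of $\varepsilon$. It fails for $r\le p$ because $\Lambda_p$ is
unbounded.

For the lower bound, note that~\eqref{tower} remains true if we keep
only the points never excluded in~\eqref{gain}. By~\eqref{psi}, their
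coefficients are at most $C_p^j$. So, for large $j$, a dyadic
decomposition gives a $\lambda\ge1$ such that a proportion at least
$c_p\kappa^{pj}\lambda^{-p}/j$ of the coefficients are at least
$\lambda$. Apply~\eqref{product} once more, with $\varphi=1$ and an
arbitrary $M\ge1$. This multiplies the coefficients by
$B_k(0)\ge\exp(-\pi)$. We obtain at least
$c_pN_jM\kappa^{pj}\lambda^{-p}/j$ jumps of size at least
$c_p\lambda(N_jM)^{-1/p}$. Choosing $M$ suitably,
\[
J_p(\varepsilon)\ge c_p\varepsilon^{-p}\kappa^{pj}/j
\qquad\text{whenever }\varepsilon\le c_pN_j^{-1/p}.
\]
The largest admissible $j$ is at least $\log^*(1/\varepsilon)-C_p$.
\end{proof}

\begin{theorem}
There are a Malmquist-Takenaka basis $(\phi_n)$ of $\hardy2$ and a
function $f$ in the disk algebra such that
$\sum_n\|\sca{f,\phi_n}\phi_n\|_p^p=\infty$ for every $p\in(2,\infty)$.
\end{theorem}

\begin{proof}
By~\eqref{tower} there is, for each $j\ge1$, a configuration with
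polynomial $F_j$ such that $(N^{-1}\sum x_n^p)^{1/p}\ge4^j$ for
$p=2+1/j$, and hence for all larger $p$. Form a block consisting of
its points followed by $1+\deg F_j$ zeros at the origin, and put these
blocks one after the other. The system is complete, since the origin
occurs infinitely often. Let $v_j$ be the Blaschke product of the
blocks preceding the $j$th one, and let $f=\sum_j2^{-j}v_jF_j$. This
series converges uniformly, and
$v_jF_j\in v_j\hardy2\ominus v_{j+1}\hardy2$. By~\eqref{term}, the
$j$th block contributes at least $c_p2^{jp}$ to the sum as soon as
$2+1/j\le p$.
\end{proof}

\section{The upper half plane}

\begin{corollary}
The upper bounds of Theorems \ref{small} and~\ref{main} and of
Corollary~\ref{jumps} hold for chains of inner functions on the upper
half plane and for $f\in L^p(\mathbb R)$.
\end{corollary}

\begin{proof}
Define $f_n$ with the projection on $\hardy2(\mathbb R)$. Let $\psi$
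map $\mathbb D$ conformally onto the half plane, with
$\psi(0)=\mi y$. The projection of $f\circ\psi$ on
$z\,(u_n\circ\psi)\hardy2$ is
$(u_n\circ\psi)\bigl(f_n\circ\psi-f_n(\mi y)\bigr)$. So the
inequalities of Theorems \ref{small} and~\ref{main} hold for the
increments of $u_n(f_n-f_n(\mi y))$, with respect to the measure
$y^2(x^2+y^2)^{-1}\,\mathrm dx$. As $y\to\infty$, this measure
increases to Lebesgue measure and $f_n(\mi y)\to0$. Fatou's lemma
gives the two inequalities on the line, and the upper bounds of
Corollary~\ref{jumps} follow as before.
\end{proof}

\end{document}
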